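\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The structure of Gelfand-Tsetlin subalgebras for $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
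We determine the Gelfand-Tsetlin subalgebra of $U(\gl(m|n))$ for every complete flag. It is the algebra of row-symmetric functions on tableaux which have a cancellation property. We prove that it is maximal commutative and Cohen-Macaulay, and that its associated graded algebra is maximal Poisson-commutative. Its Hilbert series does not depend on the flag and is given by the modified Macdonald polynomial of the $m\times n$ rectangle.
\end{abstract}

\maketitle

\section{Introduction}

All algebras in this paper are complex. Let $\g=\gl(m|n)=\g_{-1}\oplus\g_0\oplus\g_1$ with $m,n\geq1$, and put $N=m+n$. A \emph{complete flag} is a chain
$$\g^1\subset\g^2\subset\dots\subset\g^N=\g,\qquad \g^k=\gl(m_k|n_k),\quad m_k+n_k=k,$$
where $\g^k$ acts on the first $m_k$ even and the first $n_k$ odd basis vectors. The centers of the algebras $U(\g^k)$ generate the \emph{Gelfand-Tsetlin subalgebra} $\Gamma\subset U(\g)$ of the flag.

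For $\gl(n)$ the theory of Gelfand-Tsetlin modules rests on the structure of this subalgebra. It is the algebra of polynomial functions on tableaux which are symmetric in every row, it is maximal commutative, and the enveloping algebra is free over it \cite{DFO}, \cite{O}, \cite{FO}. Its classical limit is maximal Poisson-commutative \cite{KW}.

For $\gl(m|n)$, Futorny, Serganova and Zhang \cite{FSZ} reduced the classification of irreducible Gelfand-Tsetlin modules to the even part. They used a surjection $\phi$ from $\Gamma$ onto the Gelfand-Tsetlin subalgebra $\Gamma_0$ of $U(\g_0)$, and observed that $\Gamma$ has zero divisors already for $\gl(1|1)$. Many modules with a $\Gamma$-eigenbasis are known, for $\g$ and for its Yangian \cite{P}, \cite{SJ}, \cite{FSZ}, \cite{L}, \cite{FLZ}. As far as we know, $\Gamma$ itself has not been described, and its maximality has not been settled. One difficulty is that the centers which generate it are not Noetherian.

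We answer both questions. Call step $k$ of the flag \emph{even} if $m_k=m_{k-1}+1$ and \emph{odd} otherwise, where $m_0=n_0=0$. Consider arrays of complex numbers whose $k$th row consists of
$$X_k=(x_{k1},\dots,x_{km_k}),\qquad Y_k=(y_{k1},\dots,y_{kn_k}),\qquad 1\leq k\leq N.$$
Such an array is a \emph{tableau} if
$$x_{ki}-x_{k-1,i}=\pm\tfrac12\ \text{ for odd steps }k,\qquad y_{kj}-y_{k-1,j}=\pm\tfrac12\ \text{ for even steps }k.$$
A function on tableaux is \emph{row-symmetric} if it is given by a polynomial which is symmetric in each $X_k$ and in each $Y_k$. It has the \emph{cancellation property} if it takes equal values on tableaux $T$ and $T'$ whenever $x_{ki}=y_{kj}$ in $T$ and $T'$ is obtained by adding $1$ to these two entries. Our first main result is the following.

\begin{theorem}\label{main1}
Let $\Gamma$ be the Gelfand-Tsetlin subalgebra of any complete flag.
\begin{itemize}
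\item[(i)] The Harish-Chandra homomorphisms of the $\g^k$ combine to an isomorphism from $\Gamma$ onto the algebra of row-symmetric functions with the cancellation property.
\item[(ii)] $\Gamma$ is reduced and Cohen-Macaulay. It is free of rank $2^{mn}$ over a polynomial subalgebra $P\simeq\Gamma_0$.
\item[(iii)] $\Gamma$ is a maximal commutative subalgebra of $U(\g)$.
\end{itemize}
\end{theorem}

Thus $\Gamma$ is much better behaved than the centers from which it is built. On the other hand, Ovsienko's freeness theorem fails: $U(\g)$ is not even flat over $\Gamma$ (Corollary \ref{notflat}).

Our second main result concerns the PBW filtration. Let $M$ be the supermatrix over $S(\g)$ with entries $(-1)^{\bar j}E_{ij}$, and let $M_k$ be its submatrix corresponding to $\g^k$. Write $(q)_a=(1-q)\cdots(1-q^a)$, and let $\widetilde H_\mu(z_1,z_2;q,t)$ be the modified Macdonald polynomial in two variables.

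\begin{theorem}\label{main2}
Let $\Gamma$ be the Gelfand-Tsetlin subalgebra of any complete flag.
\begin{itemize}
\item[(i)] $\gr\Gamma$ is free over $\gr P$ and coincides with the Poisson centralizer in $S(\g)$ of the elements $\str M_k^r$, $1\leq k\leq N$, $r\geq1$. In particular, it is Cohen-Macaulay and maximal Poisson-commutative.
\item[(ii)] The Hilbert series of $\gr\Gamma$ is
$$\frac{\widetilde H_{(m^n)}(q^2,1;q,q)}{\prod_{a=1}^m(q)_a\prod_{b=1}^n(q)_b}.$$
\end{itemize}
\end{theorem}

We do not know whether the supertraces generate $\gr\Gamma$. The proof shows that they do so outside codimension two.

The main step is in Section \ref{sec-canc}. We filter each completion of $\Gamma$ by supports and construct the graded pieces by sweeping through a tableau from left to right, using one resultant at each stage. The method is modelled on flow-up classes in equivariant cohomology \cite{GKM} and on the support filtrations of singular Soergel bimodules \cite{W}. The first half of the proof of Lemma \ref{divisible} is a form of the latter. Cohen-Macaulayness of other algebras with cancellation conditions is studied in \cite{ER}; see also \cite{SV}. Maximality is proved in Section \ref{sec-max} by a computation with supermatrices in codimension one. In Section \ref{sec-gr} we make the filtration global, and in Section \ref{sec-hilb} we identify its degrees with Haglund's statistics \cite{HHL}.

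\section{Preliminaries}

\subsection{Symmetric polynomials}
An \emph{alphabet} is a finite family of numbers or variables. We write $p_r(G)$ for the power sums of an alphabet $G$, with $p_0(G)=|G|$, and put $\Res(G,H)=\prod_{g\in G,h\in H}(g-h)$. If $\Phi$ is a polynomial in $p_1,p_2,\dots$, then $\Phi[G-H]$ is its value at $p_r=p_r(G)-p_r(H)$. Gaussian binomial coefficients satisfy
\begin{equation}\label{vdm}
\qb{A+B}{e}=\sum_{a+c=e}q^{a(B-c)}\qb Aa\qb Bc.
\end{equation}

A polynomial which is symmetric in $G$ and in $H$ is \emph{supersymmetric} if, after one letter of $G$ and one letter of $H$ are set equal to $w$, it does not depend on $w$. By Stembridge's theorem \cite{St}, these are exactly the polynomials $\Phi[G-H]$.

\begin{lemma}\label{res}
Let $f$ be a polynomial symmetric in each of two alphabets of sizes $g$ and $h$. There exists $\Phi$ such that $\Phi[G-H]=\Res(G,H)f(G,H)$ if $|G|=g$, $|H|=h$, and $\Phi[G-H]=0$ if $|G|=g-i$, $|H|=h-i$ with $i>0$.
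\end{lemma}

\begin{proof}
The product $\Res(G,H)f$ is supersymmetric, which gives $\Phi$. Adding $i$ common letters to the smaller alphabets does not change $\Phi[G-H]$ and makes the resultant zero.
\end{proof}

Start with an alphabet of variables $w_1,\dots,w_e$ and fix a finite sequence of operations of three kinds: split an alphabet into two parts of prescribed sizes, merge two alphabets, or add a prescribed multiple of a variable $\hbar$ to all letters of an alphabet. Let $\Omega$ be the set of all ways to carry out these operations. Let $B\subset\prod_\Omega\C[w,\hbar]$ be the $\C[\hbar]$-algebra generated by the symmetric polynomials in all the alphabets which occur.

\begin{lemma}\label{split}
$B$ is a graded free module over $\C[w]^{S_e}[\hbar]$. Its graded rank is the product of $\qb{a+b}{a}$ over all splittings, where $a,b$ are the sizes of the parts. If there are no translations, the same holds without $\hbar$, and then $B$ is \'etale over the locus where the $w_i$ are distinct.
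\end{lemma}

\begin{proof}
Merging and translating give no new generators. Polynomials invariant under $S_a\times S_b$ form a free module of graded rank $\qb{a+b}a$ over the $S_{a+b}$-invariants. Hence $B$ is spanned by $|\Omega|$ homogeneous elements with the stated degrees. At a generic point the elements of $\Omega$ define distinct characters of $B$, so the rank is at least $|\Omega|$ and the spanning set is a basis. Without translations these characters are distinct whenever the $w_i$ are distinct.
\end{proof}

\subsection{The centers}
To a highest weight $\sum\lambda_i\varepsilon_i+\sum\nu_j\delta_j$ of $\g^k$, taken for the standard Borel subalgebra, we attach the row
\begin{equation}\label{coord}
x_{ki}=\lambda_i-i+\tfrac12(m_k-n_k+1),\qquad y_{kj}=-\nu_j+j-\tfrac12(m_k+n_k+1).
\end{equation}
The Harish-Chandra homomorphism identifies the center of $U(\g^k)$, as a filtered algebra, with the supersymmetric polynomials in $X_k,Y_k$ \cite{K2}, \cite{Se}, \cite[Chapter 2]{CW}. Let $z_{kr}$ be the central element corresponding to $p_r(X_k)-p_r(Y_k)$. It has degree $r$ and symbol $\str M_k^r$. The elements $z_{kr}$ generate $\Gamma$.

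\section{Gelfand-Tsetlin tableaux}

Let $\T$ be the variety of tableaux. A \emph{link} of step $k$ is a pair of entries, the lower one in row $k-1$ and the upper one in row $k$, which are required to differ by $\pm\frac12$. For a link $p$ write
\begin{equation}\label{link}
(\text{upper entry})-(\text{lower entry})=\tfrac12-\theta_p,\qquad\theta_p\in\{0,1\}.
\end{equation}
Put $d_k=m_k$ if step $k$ is even and $d_k=n_k$ if it is odd. Step $k$ has $r_k=k-d_k$ links, and $\sum r_k=mn$.

A \emph{strand} is a maximal chain of linked entries. It has \emph{color} $x$ or $y$. Exactly $d_k$ strands begin in row $k$; they form \emph{block} $k$. The strands of a block have the same color and pass through the same rows. Two strands of different colors have at most one row in common.

The number of strands is $d=\sum d_k=\binom{m+1}2+\binom{n+1}2$. Let $t_\pi$ be the entry of the strand $\pi$ in the row where it begins. Then $\T$ is the disjoint union of $2^{mn}$ affine spaces $\T_\theta\simeq\C^d$ with coordinates $t_\pi$. The group $\Sg=\prod_kS_{d_k}$ acts on $\T$ by permuting the strands of each block.

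Let $R\subset\C[\T]$ be generated by the functions $p_r(X_k)-p_r(Y_k)$. On every $\T_\theta$ the leading term of such a function is, up to sign, the $r$th power sum of block $k$ minus that of an earlier block (if row $k$ has both colors). So there is an integer combination $c_{kr}$ of $z_{1r},\dots,z_{kr}$ for which the corresponding function has the $r$th power sum of block $k$ as its leading term. Put
$$P=\C[c_{kr}\mid 1\leq k\leq N,\ 1\leq r\leq d_k]\subset\Gamma.$$
The symbols of these generators restrict on $\g_0^*$ to the traces of powers of the corners of the two diagonal blocks of $M$. Hence $P$ is a polynomial algebra and $\phi:P\to\Gamma_0$ is an isomorphism.

\begin{lemma}\label{surj}
There is a surjective homomorphism $\Gamma\to R$ which sends $z_{kr}$ to $p_r(X_k)-p_r(Y_k)$. The algebra $\C[\T]$ is finite over $P$, and $R$ has rank $2^{mn}$ over $P$.
\end{lemma}

\begin{proof}
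Take a finite dimensional Kac module over $\g^k$ with $\lambda_i+\nu_j\notin\Z$. Its character is that of an irreducible module over the even part multiplied by $\prod(1+e^{\delta_j-\varepsilon_i})$. By the branching rule and Pieri's rule, its restriction to $\g^{k-1}$ has the character of a sum of Kac modules. Their highest weights are the dominant weights $(\lambda'|\nu')$ of the following form. For an odd step, $\lambda_i-\lambda_i'\in\{0,1\}$ and $\nu'$ interlaces $\nu$. For an even step, $\nu_j'-\nu_j\in\{0,1\}$ and $\lambda'$ interlaces $\lambda$. These weights are typical, so the restriction is a direct sum of irreducible Kac modules \cite{K1}.

Iterating, we obtain $\Gamma$-eigenvectors in $\g$-modules. By \eqref{coord} they are labelled by tableaux, and $z_{kr}$ acts by $p_r(X_k)-p_r(Y_k)$. The tableaux arising from highest weights with large gaps are Zariski dense in every $\T_\theta$. Thus every relation among the $z_{kr}$ holds in $R$.

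By the form of the leading terms, $\C[\T_\theta]$ is free of rank $|\Sg|$ over $P$. Hence $\C[\T]^\Sg$ has rank $2^{mn}$. Its subalgebra $R$ separates the $\Sg$-orbits of tableaux whose coordinates $t_\pi$ are distinct modulo $\frac12\Z$, so it has the same rank.
\end{proof}

\section{The cancellation property}\label{sec-canc}

Let $R'$ be the algebra of row-symmetric functions with the cancellation property. Clearly $R\subset R'$. In this section we show that $R=R'$ and that $R$ is Cohen-Macaulay.

\subsection{Local models}
Fix a character $\chi$ of $R$, and let $\T_\chi$ be the finite set of tableaux lying over it. We define coordinates $w_\pi$ near each $T\in\T_\chi$ by adding $w_\pi$ to all entries of the strand $\pi$. The completion of $\C[\T]$ at $\chi$ is $\prod_{T\in\T_\chi}\C[[w]]$, and the completion of any $R$-submodule is its closure.

A \emph{site} is a pair $v=(k,a)$ with $a\in\C$. For $T\in\T_\chi$ let $X_v$ and $Y_v$ be the sets of strands of colors $x$ and $y$ whose entry in row $k$ equals $a$. The character $\chi$ amounts to the list of numbers $|X_v|-|Y_v|$. We consider only the finitely many sites which are occupied in some $T\in\T_\chi$; all sets attached to other sites are empty. We identify a set of strands with the alphabet of its variables $w_\pi$. Thus a set of strands depending on $T$ has power sums in $\prod_T\C[w]$.

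Let $I_v\subset X_v\cup Y_v$ consist of the strands which have an entry $a-\frac12$ in row $k-1$. Let $O_v\subset X_v\cup Y_v$ consist of those which have an entry $a-\frac12$ in row $k+1$. The remaining strands at $v$ are called \emph{movable}; they form sets $X_v^\circ$ and $Y_v^\circ$. The five sets
$$I_v\cap O_v,\quad I_v\setminus O_v,\quad O_v\setminus I_v,\quad X_v^\circ,\quad Y_v^\circ$$
are the \emph{cells} at $v$. Each cell has a single color, independent of $T$. Call row $k$, and its sites, \emph{straight} if $k=N$ or if steps $k$ and $k+1$ have the same parity. At all other sites $I_v$ and $O_v$ have different colors and are disjoint.

If $\pi\in X_v^\circ$ and $\pi'\in Y_v^\circ$, then adding $1$ to their entries in row $k$ gives a tableau $T'\in\T_\chi$. We call it a \emph{slide} of $T$. Define graded subalgebras $Q\subset Q'\subset Q^+$ of $\prod_T\C[w]$ as follows:
\begin{itemize}
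\item $Q$ is generated by all $p_r(X_v)-p_r(Y_v)$;
\item $Q^+$ is generated by all $p_r(X_v)$ and $p_r(Y_v)$, $r\geq0$;
\item $Q'$ consists of those $f\in Q^+$ for which $f_T=f_{T'}$ on the hyperplane $w_\pi=w_{\pi'}$, for every slide.
\end{itemize}
For any polynomial $\varphi$ the function $\sum_i\varphi(x_{ki})-\sum_j\varphi(y_{kj})$ lies in $R$, and we may prescribe finite jets of $\varphi$ at finitely many points. Hence the completion of $R$ at $\chi$ is the closure of $Q$. The homogeneous Taylor components of an element of $R'$ lie in $Q'$.

The \emph{flow} of $T$ is the list of the numbers $|X_v|$ and $|Y_v|$. The \emph{type} of $T$ is the list of the sizes of all cells. We have $Q^+=\prod_hQ^+_h$, where $Q_h^+$ is the restriction of $Q^+$ to the tableaux of flow $h$. For a type $\omega$, let $Q_\omega$ be the algebra generated by the symmetric polynomials in the cells, on the tableaux of type $\omega$. It contains the elements
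$$\tau'_\omega=\prod_{v\text{ straight}}\Res(I_v\setminus O_v,O_v\setminus I_v),\qquad
\tau''_\omega=\prod_v\Res(X_v^\circ,Y_v^\circ),\qquad\tau_\omega=\tau'_\omega\tau''_\omega.$$

If the links of step $k$ have color $x$, then
$$p_r(I_{(k,a)})=\sum_{j\geq0}\bigl(p_r(X_{(k-1,a-j-1/2)})-p_r(X_{(k,a-j-1)})\bigr).$$
Similar formulas hold for color $y$ and for $O_v$. So $Q^+$ contains the power sums of $I_v$ and $O_v$. Moreover, a type is determined by its flow and by the numbers $g_v=|I_v\setminus O_v|$ at the straight sites.

\begin{lemma}\label{count}
Each $Q_\omega$ is finite and free over $\C[w]^\Sg$, and \'etale where the variables in each block are distinct. For every flow $h$,
$$\Hilb Q_h^+=\sum_{\omega\text{ of flow }h}q^{\deg\tau'_\omega}\Hilb Q_\omega.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} to each block, following its strands through the rows. The procedures which give $Q_h^+$ and $Q_\omega$ differ only at the straight sites. At such a site two alphabets arrive from the previous row, namely $I_v$, of size $i$, and another one, of size $j$. For $Q_h^+$ we merge them and split off $O_v$, of size $o$. This contributes $\qb{i+j}{o}$ to the graded rank. For $Q_\omega$ we first split each of them and then merge the parts. This contributes $\qb{i}{i-g_v}\qb{j}{o-i+g_v}$. The factor of $\tau_\omega'$ at $v$ has degree $g_v(o-i+g_v)$. Now use \eqref{vdm} at every straight site.
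\end{proof}

\subsection{The support filtration}
Write $\omega'\prec\omega$ in either of the following cases:
\begin{itemize}
\item[(a)] $\omega'\neq\omega$, the two types have the same flow, and $g_v(\omega')\leq g_v(\omega)$ for all straight $v$;
\item[(b)] $\omega'$ is the type of a slide of a tableau of type $\omega$.
\end{itemize}

\begin{lemma}\label{divisible}
If $f\in Q'$ vanishes on all types $\omega'\prec\omega$, then its restriction to $\omega$ lies in $\tau_\omega Q_\omega$.
\end{lemma}

\begin{proof}
Let $h$ be the flow of $\omega$. Extend the partial order (a) to a total order on the types of flow $h$, in such a way that only types smaller than $\omega$ in (a) precede $\omega$. Filter $Q_h^+$ by vanishing on initial segments of this order.

For a type $\eta$ of flow $h$, the algebra $Q_\eta$ is generated by $Q_h^+$ and by the symmetric polynomials in $I_v\setminus O_v$ and in $O_v\setminus I_v$ at the straight sites. Apply Lemma \ref{res} to these pairs, whose difference is $I_v-O_v$. We see that every element of $\tau_\eta'Q_\eta$ extends to an element of $Q_h^+$ which vanishes whenever some $g_v$ is smaller than $g_v(\eta)$. Hence the graded piece of the filtration at $\eta$ contains $\tau_\eta'Q_\eta$. By Lemma \ref{count} all these inclusions are equalities. In particular, $f|_\omega=\tau'_\omega f_1$ with $f_1\in Q_\omega$.

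Let $T$ have type $\omega$. On $T$, the element $\tau''_\omega$ is a product of forms $w_\pi-w_{\pi'}$ with $\pi,\pi'$ of different colors. These forms are distinct, because such strands share at most one row, and none of them divides $\tau'_\omega$. By (b) and the definition of $Q'$, the polynomial $f_T$ vanishes on the corresponding hyperplanes. Therefore $f_1$ lies in the radical of $\tau_\omega''Q_\omega$.

The ring $Q_\omega/(\tau_\omega'')$ is Cohen-Macaulay by Lemma \ref{count}. It is generically reduced, since $\C^d\to\Spec Q_\omega$ is \'etale at the generic point of each of these hyperplanes. So it is reduced, and $f_1\in\tau''_\omega Q_\omega$.
\end{proof}

We now construct elements of $Q$. List the sites $(k,a)$ so that $\operatorname{Re}a$ does not decrease. For each site in turn write down the pair $(I_v\setminus O_v,O_v\setminus I_v)$ if $v$ is straight, and then, in all cases, the pair $(X_v^\circ,Y_v^\circ)$. Call the resulting list $(G_1,H_1),\dots,(G_L,H_L)$. It has the following property, with coefficients independent of $T$.
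\begin{itemize}
\item[$(*)$] Every cell is an integer combination of the $G_i$ and $H_i$. For each $j$, the difference $G_j-H_j$ is an integer combination of the $X_v-Y_v$ and of the $G_i,H_i$ with $i<j$.
\end{itemize}
Indeed, suppose that the cells at the sites preceding $v=(k,a)$ have been expressed through the pairs listed for those sites. The set $I_v$ is a union of cells at $(k-1,a-\frac12)$, and $O_v$ is a union of cells at $(k+1,a-\frac12)$. This expresses $I_v-O_v$, which is the difference of the first pair at a straight site. After that pair is listed, the first three cells at $v$ are expressed. At a site which is not straight they are simply $\varnothing,I_v,O_v$. Removing them from $X_v-Y_v$ leaves $X_v^\circ-Y_v^\circ$.

By $(*)$, the number $|G_j|-|H_j|$ is determined by $|G_1|,\dots,|G_{j-1}|$, and the type is determined by $(|G_1|,\dots,|G_L|)$. Order the types lexicographically by this sequence.

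This order refines $\prec$. In case (a), the first difference between the two sequences occurs at the first site where the numbers $g_v$ differ. In case (b), a slide at $v$ decreases $|X_v^\circ|$, preserves $I_v$ and $O_v$, and otherwise affects only sites with larger real part.

\begin{lemma}\label{exist}
Every element of $\tau_\omega Q_\omega$ is the restriction of an element of $Q$ which vanishes on all lexicographically smaller types.
\end{lemma}

\begin{proof}
Let $(e_1,\dots,e_L)$ be the sequence of $\omega$. Let $\T_j$ be the set of $T\in\T_\chi$ with $|G_i|=e_i$ for $i\leq j$. Let $Q_j$ be the algebra on $\T_j$ generated by $Q$ and by the symmetric polynomials in $G_i$ and in $H_i$, $i\leq j$. We claim that for every $f\in Q_j$ there is an element of $Q$ which equals $f\prod_{i\leq j}\Res(G_i,H_i)$ on $\T_j$ and vanishes whenever $(|G_1|,\dots,|G_j|)<(e_1,\dots,e_j)$.

This is clear for $j=0$. For $j>0$ we may assume that $f=f_0f_1(G_j,H_j)$ with $f_0\in Q_{j-1}$. Take $\Phi$ for $f_1$ as in Lemma \ref{res}. By $(*)$ we have $f_0\Phi[G_j-H_j]\in Q_{j-1}$, and $|G_j|-|H_j|$ is constant on $\T_{j-1}$. So this element equals $f\Res(G_j,H_j)$ on $\T_j$ and vanishes on the part of $\T_{j-1}$ where $|G_j|<e_j$. Applying the induction hypothesis to it proves the claim. Finally, $Q_L=Q_\omega$ by $(*)$.
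\end{proof}

\begin{theorem}\label{local}
We have $Q=Q'$. Let $\kappa$ be any map from the types to a totally ordered set such that $\omega'\prec\omega$ implies $\kappa(\omega')<\kappa(\omega)$. Filter $Q$ by vanishing on the types with small $\kappa$. Then the graded piece at $\kappa_0$ is $\bigoplus_{\kappa(\omega)=\kappa_0}\tau_\omega Q_\omega$.
\end{theorem}

\begin{proof}
For the lexicographic order, Lemmas \ref{divisible} and \ref{exist} show that both $Q$ and $Q'$ have graded pieces $\tau_\omega Q_\omega$. Hence $Q=Q'$ and $\Hilb Q=\sum_\omega q^{\deg\tau_\omega}\Hilb Q_\omega$. For general $\kappa$, Lemma \ref{divisible} embeds each graded piece in the stated sum. The formula for $\Hilb Q$ forces equality.
\end{proof}

\begin{corollary}\label{CM}
We have $R=R'$, and $R$ is a projective $P$-module.
\end{corollary}

\begin{proof}
The finite $R$-modules $R$ and $R'$ have the same completion at every $\chi$, so they are equal. Each completion of $R$ has a finite filtration whose quotients are completions of the $Q_\omega$. These are Cohen-Macaulay of dimension $d$. Thus $R$ is a maximal Cohen-Macaulay module over the regular ring $P$.
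\end{proof}

\section{Maximal commutativity}\label{sec-max}

\subsection{The classical system}
Write $S(\g)=\C[\g_0^*]\otimes\Lambda$, where $\Lambda=\Lambda(\g_1\oplus\g_{-1})$. We also allow coefficients which are holomorphic on an open subset of $\g_0^*$. We denote by $f^{(j)}$ the component of $f$ of degree $j$ in $\Lambda$, and by $O(j)$ any terms of degree at least $j$.

Let $\bar\Gamma\subset S(\g)$ be generated by the elements $\str M_k^r$. Put $\bar P=\gr P$ and $\B=\Spec\bar P=\C^d/\Sg$. Let $A_k$ and $D_k$ be the diagonal blocks of $M_k$. Their eigenvalues give one number $t_\pi$ for each strand, and this defines the map $\g_0^*\to\B$. Let $\mathcal H\subset\g_0^*$ consist of the pairs of Hessenberg matrices with $1$'s on the subdiagonal. We use three facts about $\g_0$.
\begin{itemize}
\item[(1)] $\C[\g_0^*]$ is a graded free module over $\C[\B]$ \cite{O}.
\item[(2)] The map $\mathcal H\to\B$ is an isomorphism \cite[Theorem 2.3]{KW}.
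\item[(3)] A generic fiber of $\g_0^*\to\B$ is a single orbit of the Hamiltonian flows of $\C[\B]$ \cite[Theorem 3.23]{KW}.
\end{itemize}
By (1) and the filtration by degree in $\Lambda$, the algebra $S(\g)$ is graded free over $\bar P$.

For $\varphi$ holomorphic near the spectra of $A_k$ and $D_k$, put
$$\str\varphi(M_k)=\frac1{2\pi i}\oint\varphi(u)\,d\log\Ber(u-M_k).$$
Locally this is a limit of elements of $\bar\Gamma$.

Suppose that step $k$ is odd. Put $A=A_k=A_{k-1}$ and $D=D_{k-1}$, and assume that $A$ has no common eigenvalue with $D$ or $D_k$. Write
$$M_k=\begin{pmatrix}A&\xi&\xi_*\\ \eta&D&\beta\\ \eta_*&\beta'&\delta\end{pmatrix},\qquad
\begin{aligned}\xi(u)&=\xi_*+\xi(u-D)^{-1}\beta,\\ \eta(u)&=\eta_*+\beta'(u-D)^{-1}\eta,\end{aligned}$$
and let $s(u)=\det(u-D_k)/\det(u-D)$. Taking the Schur complement of $u-D$ gives
$$\frac{\Ber(u-M_{k-1})}{\Ber(u-M_k)}=s(u)-\eta(u)(u-A)^{-1}\xi(u)+O(4).$$
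If $\varphi$ vanishes near the spectra of $D$ and $D_k$, integration by parts yields
\begin{equation}\label{quad}
\str\varphi(M_{k-1})-\str\varphi(M_k)=\eta^k\,\varphi'(A)s(A)^{-1}\,\xi^k+O(4).
\end{equation}
Here $\xi^k$ and $\eta^k$ are the sums of the residues of $(u-A)^{-1}\xi(u)$ and $\eta(u)(u-A)^{-1}$ at the eigenvalues of $A$. They differ from $\xi_*$ and $\eta_*$ by linear combinations of odd entries of $M_{k-1}$. For an even step the same holds, up to sign, with the two colors exchanged. By triangularity, if $A_k$ and $D_k$ have disjoint spectra for all $k$, then the components of all $\xi^k,\eta^k$ form a basis of $\g_1\oplus\g_{-1}$.

A simple eigenvalue of $A_k\oplus D_k$ lifts to the even function $\pm\str\varphi(M_k)$, where $\varphi(u)=u$ near this eigenvalue and $\varphi=0$ near the others. Suppose that all $t_\pi$ are distinct. For a link $p$, let $\epsilon_p$ be the lift of its lower eigenvalue minus the lift of its upper one. Writing \eqref{quad} in an eigenbasis, we get
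\begin{equation}\label{eps}
\epsilon_p=\pm s_p^{-1}\eta_p\xi_p+O(4).
\end{equation}
Here $s_p$ is the value of $s$ at the eigenvalue of $p$, the $\xi_p$ form a basis of $\g_1$, and the $\eta_p$ form a basis of $\g_{-1}$.

\begin{proposition}\label{rank}
The Poisson centralizer $\bar C$ of $\bar\Gamma$ in $S(\g)$ has rank at most $2^{mn}$ over $\bar P$.
\end{proposition}

\begin{proof}
We work near a generic point of $\g_0^*$. There the bracket is a nondegenerate pairing between $\g_1$ and $\g_{-1}$, and it defines a bracket $\{\,,\}_\Lambda$ on $\Lambda$. The quadratic part of the equation $\{\epsilon_p,\epsilon_{p'}\}=0$ shows that $\xi_p$ and $\eta_{p'}$ are orthogonal for $p\neq p'$. Hence $\{\epsilon_p^{(2)},\cdot\}_\Lambda$ multiplies $\xi_p$ and $\eta_p$ by opposite nonzero scalars and kills the other basis vectors.

Let $f\in\bar C$ have lowest component $f^{(j)}$. The equation $\{\epsilon_p,f\}=0$ gives $\{\epsilon_p^{(2)},f^{(j)}\}_\Lambda=0$ for all $p$. Therefore
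$$f=\sum_{|J|=j/2}f_J\prod_{p\in J}\epsilon_p+O(j+1)$$
with functions $f_J$ on $\g_0^*$. Bracketing with $c\in\bar P$ kills $f$ and the $\epsilon_p$, and does not lower the degree in $\Lambda$. It follows that $\{c^{(0)},f_J\}=0$. By (3), the $f_J$ are constant on generic fibers.

By (2), restriction to $\mathcal H$ is therefore injective on the space of lowest components of elements of $\bar C$. At a generic point of $\mathcal H$ their values lie in the span of the $2^{mn}$ products $\prod_{p\in J}\epsilon_p^{(2)}$. This bounds the rank.
\end{proof}

Let $\B_0\subset\B$ be the open set where at most one pair of the $t_\pi$ coincide. Its complement has codimension at least two. We call $b\in\B_0$ \emph{atypical} if $t_\pi=t_{\pi'}$ for two strands of different colors which share a row, and \emph{typical} otherwise.

In the atypical case let $k$ be the common row. Exactly one link $p_-$ of step $k$ lies on $\pi$ or $\pi'$. If $k<N$, exactly one link $p_+$ of step $k+1$ does. We call all other links \emph{ordinary}.

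\begin{proposition}\label{fiber}
For $b\in\B_0$, the image of $\bar\Gamma$ in $S(\g)/\mathfrak m_bS(\g)$ has dimension at least $2^{mn}$.
\end{proposition}

\begin{proof}
Let $M^0\in\mathcal H$ lie over $b$. By (2), the map $\g_0^*\to\B$ is a submersion at $M^0$. So we can add to $M^0$ an even nilpotent $\Lambda$-valued correction, keeping the odd entries of $M$, in such a way that $\bar P$ takes the value $b$. Evaluation at this supermatrix is a homomorphism $S(\g)/\mathfrak m_bS(\g)\to\Lambda$.

The image $V$ of $\bar\Gamma$ contains the values of all $\str\varphi(M_k)$, since these values depend only on finite jets of $\varphi$. The lowest components of the elements of $V$ span a subalgebra $V'\subset\Lambda$ with $\dim V'=\dim V$. If $f$ is a polynomial in the $\str\varphi(M_k)$ and $f^{(0)}$ is identically zero, then $f^{(2)}(M^0)\in V'$.

Suppose that $b$ is typical. By \eqref{quad}, $V'$ contains $\eta^k\psi(A)\xi^k$ for every polynomial $\psi$ and every odd step $k$, and the similar forms for even steps. Corners of Hessenberg matrices are cyclic, and here their Jordan blocks have size at most two. In a Jordan basis, a block of size one gives a form $\eta_1\xi_1$. A block of size two gives the forms $\eta_1\xi_1+\eta_2\xi_2$ and $\eta_1\xi_2$. They generate algebras of dimensions $2$ and $4$. Different blocks involve independent variables, so $\dim V'\geq2^{mn}$.

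Suppose that $b$ is atypical, and let $\rho=t_\pi-t_{\pi'}$. Formula \eqref{eps} holds near $M^0$ for $\rho\neq0$. For an ordinary link, $\epsilon_p$, $\xi_p$, $\eta_p$ and $s_p^{\pm1}$ are holomorphic at $M^0$. So are $\xi_{p_-}$ and $\eta_{p_-}$, and by triangularity all these odd vectors remain independent at $M^0$. Up to units we have $s_{p_-}=\rho$ and $s_{p_+}=\rho^{-1}$, and $\prod_p\eta_p\xi_p$ is a constant top form.

Let $\tilde x,\tilde y$ be the lifts of the two colliding eigenvalues in row $k$. The functions $\tilde x-\tilde y$ and $\tilde x^2-\tilde y^2$ have the form $\str\varphi(M_k)$ near $M^0$. Hence
$$(\tilde x-\tilde y)\epsilon_{p_-}\qquad\text{and}\qquad\epsilon_{p_-}+\epsilon_{p_+}$$
are polynomials in such supertraces and in lifts of simple eigenvalues in rows $k\pm1$. Let $e,\sigma\in V'$ be their quadratic parts at $M^0$. For ordinary $p$, let $e_p\in V'$ be the quadratic part of $\epsilon_p$, and put $\Pi=\prod e_p$. Then $e$ is a nonzero multiple of $\eta_{p_-}\xi_{p_-}$, so $e^2=e_p^2=0$ and $\Pi e\neq0$.

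If $k=N$, there is no $\sigma$, and the squarefree monomials in $e$ and the $e_p$ are independent. If $k<N$, then $\Pi\sigma^2$ is the value of $2\prod_p\epsilon_p^{(2)}$, taken over all links. It is nonzero because $s_{p_-}s_{p_+}$ is a unit. Thus $\Pi\sigma$ is not a multiple of $\Pi e$, and $\Pi,\Pi e,\Pi\sigma,\Pi\sigma^2$ are independent. It follows that the products of $1,e,\sigma,\sigma^2$ with the squarefree monomials in the $e_p$ are independent: given a relation, choose a minimal monomial in it and multiply by the complementary one. In both cases $\dim V'\geq2^{mn}$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Let $C$ be the centralizer of $\Gamma$ in $U=U(\g)$. Denote the Rees algebras for the PBW filtration by $\tilde P\subset\tilde\Gamma\subset\tilde C\subset\tilde U$, with parameter $\hbar$. Let $\tilde R\subset\tilde\Gamma$ be generated by $\hbar$ and the elements $z_{kr}$, placed in degree $r$.

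Since $S(\g)$ is free over $\bar P$, the module $\tilde U$ is free over $\tilde P$. A submodule of finite rank in a free $\bar P$-module is finitely generated, and $\gr C\subset\bar C$. So Proposition \ref{rank} shows that $\tilde C$ is a finite torsion-free $\tilde P$-module of rank at most $2^{mn}$.

In particular, $\Gamma$ is torsion-free of rank at most $2^{mn}$ over $P$. The surjection of Lemma \ref{surj} is therefore an isomorphism. Corollary \ref{CM} now gives (i) and (ii), since projective $P$-modules are free.

Identify $\B$ with the hyperplane $\hbar=0$ in $\Spec\tilde P$, and let $b\in\B_0$. By Proposition \ref{fiber}, $\tilde R$ contains $2^{mn}$ elements which form a basis of a direct summand of $\tilde U_b$. Comparing ranks, we obtain
\begin{equation}\label{agree}
\tilde R_b=\tilde\Gamma_b=\tilde C_b,\qquad b\in\B_0.
\end{equation}
The support of $\tilde C/\tilde R$ is thus a closed cone which meets $\B$ in dimension at most $d-2$. Setting $\hbar=1$, we find that $C/\Gamma$ is supported in codimension at least two in $\Spec P$. As $\Gamma$ is free and $C$ is torsion-free, $C=\Gamma$. This proves (iii). \qed

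\begin{corollary}\label{notflat}
$U(\g)$ is not flat over $\Gamma$.
\end{corollary}

\begin{proof}
Let $\theta\neq0$, and let $k$ be the last step which has a link $p$ with $\theta_p=1$. The strand of $p$ and the strands of block $k$ have different colors and are movable in row $k$. So a slide connects $\T_\theta$ to another component. Repeating this, we reach $\T_0$. By the cancellation property, $\Gamma$ has no nontrivial idempotents.

The top component $U(\g_0)\Lambda^{mn}(\g_1)$ of the $\Z$-grading of $U(\g)$ is a direct summand over $\Gamma$. The algebra $\Gamma$ acts on it through $\phi$, and it is free over $\Gamma_0$. If it were flat, then $\Gamma/\ker\phi$ would be flat, and $\ker\phi$ would be generated by an idempotent. But $\ker\phi\neq0$, because $\Gamma\neq P$.
\end{proof}

\section{The associated graded algebra}\label{sec-gr}

We make tableaux homogeneous by replacing the right side of \eqref{link} with $(\frac12-\theta_p)\hbar$. Each component $\T_\theta$ now has coordinates $t,\hbar$. By Theorem \ref{main1}, elements of $\tilde\Gamma$ are functions on these components, a priori with poles at $\hbar=0$.

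Let $I_k$ be the set of strands having a link of step $k$ with $\theta_p=0$. Let $O_k$ be the set of strands having a link of step $k+1$ with $\theta_p=1$. Let $X_k^\circ,Y_k^\circ$ consist of the remaining strands in row $k$. This defines the five cells of row $k$, which we regard as alphabets of entries of that row. For $\hbar=1$ they are the unions of the cells at the sites of row $k$.

Let $\ell_k$ be the number of links of step $k$ with $\theta_p=1$, and put $|\ell|=\sum\ell_k$ and $g_k=|I_k\setminus O_k|$. The \emph{shape} of $\theta$ is
$$\kappa=(\ell_1,\dots,\ell_N,g_1,\dots,g_N).$$
We order the shapes lexicographically. Let $B_\kappa$ be the $\C[\hbar]$-algebra of functions on the components of shape $\kappa$ generated by the symmetric polynomials in the cells. By Lemma \ref{split} it is Cohen-Macaulay. It is therefore graded free over $\tilde P$, with the graded rank given by that lemma. Put
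$$\tau'_\kappa=\prod_{k\text{ straight}}\Res(I_k\setminus O_k,O_k\setminus I_k),\qquad
\tau_\kappa=\hbar^{|\ell|}\,\tau_\kappa'\prod_k\Res(X_k^\circ,Y_k^\circ).$$
Let $F_\kappa\subset\tilde\Gamma$ be the ideal of elements vanishing on all smaller shapes, and let $\bar F_\kappa$ be its restriction to the shape $\kappa$.

\begin{theorem}\label{global}
For every shape $\kappa$ we have $\bar F_\kappa=\tau_\kappa B_\kappa$.
\end{theorem}

\begin{proof}
Let $W\subset\Spec\tilde P$ be the union of $\B_0$ and the set $\hbar\neq0$. It is open, and its complement has codimension at least three. We first compare the two modules on $W$. By \eqref{agree} we may use $\tilde R$ in place of $\tilde\Gamma$ there.

\emph{Step 1: equality for $\hbar\neq0$.} By homogeneity we may set $\hbar=1$ and complete at a character $\chi$. The shape depends only on the type, and $\omega'\prec\omega$ implies $\kappa(\omega')<\kappa(\omega)$. This is clear in case (a). In case (b), a slide in row $k$ decreases $\ell_k$ and preserves $\ell_1,\dots,\ell_{k-1}$.

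Prescribing jets of polynomials as in Section \ref{sec-canc}, we see that the completion of $B_\kappa$ is the product of the completions of the $Q_\omega$ with $\kappa(\omega)=\kappa$. On each factor $\tau_\kappa$ is $\tau_\omega$ times a unit, because resultants of alphabets at different sites are units. So the equality follows from Theorem \ref{local}.

\emph{Step 2: equality at points $b\in\B$ where all $t_\pi$ are distinct.} Choose $t^0\in\C^d$ over $b$. Our functions are $\Sg$-invariant, so we may compute completions inside $\prod_\theta\mathcal O$, where $\mathcal O=\C[[t-t^0,\hbar]]$. The closure of $\tilde R$ contains every entry of the tableau. Hence it is the $\mathcal O$-algebra generated by the functions $\hbar\theta_p$. It has the basis $\prod_{p\in J}\hbar\theta_p$, which is triangular with respect to inclusion of sets of links. Thus $\bar F_\kappa$ completes to $\prod_{\kappa(\theta)=\kappa}\hbar^{|\ell|}\mathcal O$. So does $\tau_\kappa B_\kappa$, since the cells determine $\theta$ and all resultants are units.

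\emph{Step 3: the inclusion $\supset$ at typical points $b\in\B_0$.} The elements $\Res(X_k,Y_k)$ are units of the local ring $\tilde R_b$. By Lemma \ref{res}, this ring contains all $p_r(X_k)$ and $p_r(Y_k)$. If the links of step $k+1$ have color $x$, then
$$p_r(X_k+\tfrac\hbar2)-p_r(X_{k+1})=\sum_{o\in O_k}\bigl((o+\tfrac\hbar2)^r-(o-\tfrac\hbar2)^r\bigr),$$
and similarly for color $y$. Hence $\hbar p_r(O_k)\in\tilde R_b$ for all $r\geq0$.

Let $f\in B_\kappa$. Apply Lemma \ref{res} to the differences $I_k-O_k$ in the straight rows. It shows that $\tau'_\kappa f$ is given by a polynomial $\Psi(X,Y,O,\hbar)$, symmetric in each $X_k$, $Y_k$ and $O_k$, which vanishes on the components having the same $\ell$ as $\kappa$ and some smaller $g_k$. On an arbitrary component consider
$$\hbar^{|\ell|}\sum\Psi(X,Y,O',\hbar),$$
where the sum is over all subsets $O_k'\subset O_k$ of the sizes $\ell_{k+1}$ prescribed by $\kappa$. A sum of a symmetric polynomial over the $j$-element subsets of an alphabet is a polynomial in $p_0,p_1,\dots$ with at most $j$ factors in each term. So this function lies in $\tilde R_b$. It vanishes on all smaller shapes and equals $\hbar^{|\ell|}\tau_\kappa'f$ on $\kappa$. This gives the inclusion.

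\emph{Step 4: the inclusion $\supset$ at atypical points $b\in\B_0$.} Complete as in Step 2. Let $x,y$ be the colliding entries of row $k$, and put $\rho=x-y$ and $\theta_\pm=\theta_{p_\pm}$. The closure of $\tilde R$ contains all other entries, as well as $\rho$ and $x^2-y^2$. So it maps onto each factor $\mathcal O$. It contains $\hbar\theta_p$ for ordinary $p$, and also the four functions
$$1,\qquad\sigma=\hbar(\theta_-+\theta_+),\qquad\rho\hbar\theta_-,\qquad\tfrac12\sigma(\sigma-\hbar)=\hbar^2\theta_-\theta_+.$$
Assign these to the values $00,01,10,11$ of $(\theta_-,\theta_+)$, in this order. If $k=N$, use only $1$ and $\rho\hbar\theta_-$.

Given a component $\theta^0$, multiply the function assigned to it by $\prod\hbar\theta_p$, taken over the ordinary links with $\theta^0_p=1$. Any other component on which the product is nonzero has lexicographically larger $\ell$. On $\theta^0$ the product is $\tau_\kappa$ times a unit, since $x$ and $y$ are both movable exactly when $\theta_-=1$ and $\theta_+$ is zero or absent. This gives the inclusion.

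\emph{Step 5: extension from $W$.} By Steps 1 and 2 the two modules agree in codimension one. Since $\tau_\kappa B_\kappa$ is free, $\bar F_\kappa\subset\tau_\kappa B_\kappa$. By Steps 3 and 4 they agree on all of $W$.

The module $\tilde\Gamma=\tilde C$ is saturated in $\tilde U$, hence reflexive. The modules $F_\kappa$ are saturated in $\tilde\Gamma$, hence also reflexive. Therefore $F_\kappa=H^0(W,F_\kappa)$. Let $F_{>\kappa}$ be the next term of the filtration. By descending induction we may assume that it is free. Then $H^1(W,F_{>\kappa})=0$, because the complement of $W$ has codimension at least three. Taking sections over $W$ in
$$0\to F_{>\kappa}\to F_\kappa\to\tau_\kappa B_\kappa\to0$$
shows that $F_\kappa\to\tau_\kappa B_\kappa$ is surjective. Then $F_\kappa$ is free, and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
By Theorem \ref{global}, $\tilde\Gamma$ is graded free over $\tilde P$. Hence $\gr\Gamma$ is free of rank $2^{mn}$ over $\bar P$. We have $\bar\Gamma\subset\gr\Gamma\subset\bar C$, and these modules coincide over $\B_0$ by Propositions \ref{rank} and \ref{fiber}. Since $\bar C$ is torsion-free, $\gr\Gamma=\bar C$.
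\end{proof}

\section{The Hilbert series}\label{sec-hilb}

The Hilbert series of $\bar P$ is $\prod_k(q)_{d_k}^{-1}$, which accounts for the denominator in Theorem \ref{main2}(ii). It remains to compute the graded rank $Z$ of $\gr\Gamma$. Put $\ell_{N+1}=0$ and $r_{N+1}=r_N$. By Theorem \ref{global} and Lemma \ref{split},
\begin{equation}\label{Z}
Z=\sum_{0\leq\ell_k\leq r_k}q^{|\ell|}\prod_{k=1}^NK_k(\ell_k,\ell_{k+1}),
\end{equation}
where
$$K_k(a,b)=\sum_fq^{(a-f)(r_k-b-f)+fd_k}\qb af\qb{r_k-a}{r_k-b-f}$$
if row $k$ is straight, and
$$K_k(a,b)=q^{a(r_{k+1}-b)}\qb{r_{k+1}}b$$
otherwise. In the first formula $f$ is the number of movable strands of the linked color, so that $|O_k\setminus I_k|=a-f$ and $|I_k\setminus O_k|=r_k-b-f$.

\begin{lemma}\label{flag}
$Z$ does not depend on the flag.
\end{lemma}

\begin{proof}
Counting matrices by rank gives $q^{ab}=\sum_j\gamma_j\qb aj\qb bj$, where $\gamma_j=|GL_j(\mathbb F_q)|$. Apply this to $q^{fd_k}$ in a straight row and sum over $f$ by \eqref{vdm}. In any other row apply it to $q^{a(r_{k+1}-b)}$. In both cases we get
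\begin{equation}\label{expand}
K_k(a,b)=\sum_{j=0}^{\min(m_k,n_k)}\gamma_j\qb{m_k}j\qb{n_k}j\cdot\qb aj\qb{r_k}j^{-1}\cdot\qb{r_{k+1}-j}b.
\end{equation}

It suffices to compare two flags which differ only in $\g^k$. In both of them row $k$ is not straight and $r_k+r_{k+1}=k$. Expand $K_{k-1}$ and $K_{k+1}$ by \eqref{expand}, with indices $i$ and $j$; for $k=1$ take $K_0=1$ and $i=0$. The only part of \eqref{Z} which depends on the choice of the flag is then
$$\sum_{a,b}q^{a+b}\,q^{a(r_{k+1}-b)}\qb{r_k-i}a\qb{r_{k+1}-j}{b-j}.$$
By \eqref{vdm} it equals $\sum_eq^e\qb{k-i-j}{e-j}$ for both flags.
\end{proof}

We recall the formula of Haglund, Haiman and Loehr \cite[Theorem 2.2]{HHL} for a rectangle with $n$ rows of length $m$. Number the rows from top to bottom. Then
$$\widetilde H_{(m^n)}(z_1,z_2;q,t)=\sum_\sigma q^{\operatorname{inv}\sigma}t^{\operatorname{maj}\sigma}\prod_uz_{\sigma(u)},$$
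where $\sigma$ runs over the fillings of the boxes $u$ by $1$ and $2$. A box in row $i$ contributes $i$ to $\operatorname{maj}$ if its entry is larger than the entry directly below it. The statistic $\operatorname{inv}$ is the number of inversions in the bottom row plus the number of inversion triples. For two letters, an inversion triple consists of a box $u$, the box $v$ directly below it, and a box $w$ to the right of $u$ in the same row, such that $\sigma(u)=\sigma(v)\neq\sigma(w)$.

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
By Lemma \ref{flag} we may take the flag whose first $m$ steps are even. Then $\theta$ is an $n\times m$ matrix whose $i$th row records step $m+i$. Put $l_i=\ell_{m+i}$. For $i<n$, let $\nu^i_{\alpha\beta}$ be the number of columns with $\alpha$ in row $i$ and $\beta$ in row $i+1$. The shape of $\theta$ amounts to these numbers.

Since $\nu^i_{10}-\nu^i_{01}=l_i-l_{i+1}$, we have
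$$\deg\tau_\kappa=|\ell|+nl_n+\sum_{i<n}(\nu^i_{00}\nu^i_{11}+i\nu^i_{10})
=2|\ell|+\sum_{i<n}(\nu^i_{00}\nu^i_{11}+i\nu^i_{01}).$$
The graded rank of $B_\kappa$ is
$$\qb m{l_1}\prod_{i<n}\qb{l_i}{\nu^i_{11}}\qb{m-l_i}{\nu^i_{00}}
=\qb m{l_n}\prod_{i<n}\qb{l_{i+1}}{\nu^i_{11}}\qb{m-l_{i+1}}{\nu^i_{00}},$$
as one sees by writing both sides in terms of $q$-factorials.

Turn $\theta$ into a filling by replacing each $0$ with $2$, and set $z_1=q^2$, $z_2=1$. The monomial in $z$ becomes $q^{2|\ell|}$, and $\operatorname{maj}=\sum_{i<n}i\nu^i_{01}$. We sum $q^{\operatorname{inv}}$ over the fillings of a given shape, starting from the bottom row, which gives $\qb m{l_n}$.

Fix row $i+1$ and sum over row $i$. Two columns with different entries in row $i+1$ give an inversion triple exactly when both repeat their entries in row $i$. There are $\nu^i_{00}\nu^i_{11}$ such pairs. Two columns with equal entries in row $i+1$ give an inversion triple exactly when the left one repeats its entry and the right one does not. So the sum over row $i$ is
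$$q^{\nu^i_{00}\nu^i_{11}}\qb{l_{i+1}}{\nu^i_{11}}\qb{m-l_{i+1}}{\nu^i_{00}}.$$
Thus, at $t=q$, the fillings of shape $\kappa$ contribute exactly the graded rank of $\tau_\kappa B_\kappa$. Summing over $\kappa$ gives $Z=\widetilde H_{(m^n)}(q^2,1;q,q)$.
\end{proof}

\begin{example}
For $\gl(1|1)$, Theorem \ref{main1} describes $\Spec\Gamma$ as two planes glued along a line, and $Z=1+q^2$. This agrees with the quadratic relation found in \cite{FSZ}. For each of the six flags of $\gl(2|2)$,
$$Z=1+q^2+2q^3+2q^4+2q^5+4q^6+2q^7+2q^8.$$
This polynomial is not palindromic, so $\gr\Gamma$ is not Gorenstein in this case.
\end{example}

\end{document}
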